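\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\Np}{\mathbb{N}^+}
\newcommand*{\Zhat}{\hat{\mathbb{Z}}}
\newcommand*{\DAb}{\mathbf{DAb}}
\newcommand*{\gR}{\mathrel{\mathcal{R}}}
\newcommand*{\gL}{\mathrel{\mathcal{L}}}
\newcommand*{\freeProf}{\hat{\Sigma}^*}
\DeclareMathOperator{\alphabet}{alph}

\title{A Short Proof of the Ranker Description of $\DAb$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

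\begin{abstract}
  \noindent\textbf{Abstract.}
  Almeida, Kufleitner and W\"achter showed that the finite monoids whose regular
  $\mathcal{D}$-classes are Abelian groups are exactly the quotients of certain
  monoids defined by rankers and modular counting. We give a short proof of this
  theorem, which replaces their case analysis by a single left-to-right pass over
  two words. We also give short derivations of its consequences: the normal form
  for pseudowords over $\DAb$ and the decidability of the word problem for
  $(\omega-1)$-terms.
  \\\textit{Keywords.} Finite monoid, ranker, pseudoword, word problem
  \\\textit{MSC.} 20M07, 20M35, 68Q45
\end{abstract}

\section{Introduction}

By Eilenberg's correspondence \cite{Eil76}, a variety of finite monoids is
determined by the languages its members recognize. One way to make this concrete
is to find a family of combinatorial congruences on words whose quotients generate
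the variety. The classical example is Simon's theorem \cite{Sim75}: the
$\mathcal{J}$-trivial monoids are described by the congruences that compare
scattered subwords up to a given length.

Varieties can also be defined by equations between pseudowords \cite{Rei82}, and
a family of congruences helps to decide which equations hold. For equations built
from letters by products and $\omega$-powers or $(\omega-1)$-powers, this is the
\emph{word problem} of the variety. It has been solved, among others, for the
$\mathcal{J}$-trivial \cite{Alm94}, the $\mathcal{R}$-trivial \cite{AZ07} and the
aperiodic monoids \cite{McC01}, for $\mathbf{DA}$ \cite{Mou11}, and for varieties
of the form $\mathbf{DRH}$ relative to the word problem of $\mathbf{H}$
\cite{Bor15}. Inside $\mathbf{DA}$, a convenient source of congruences is given by
\emph{rankers} \cite{STV02,WI09,KW15}, which locate positions of a word by
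repeatedly jumping to the nearest occurrence of a letter.

Almeida, Kufleitner and W\"achter \cite{AKW24} combined rankers with counting
modulo $m$ to define congruences $\approx_{m,n}$. Their main theorem states that
these describe the variety $\DAb$ of finite monoids in which every regular
$\mathcal{D}$-class is an Abelian group. The difficult part is to show that, for a
homomorphism $\varphi$ to a monoid in $\DAb$ and suitable $m$ and $n$, the relation
$u \approx_{m,n} v$ implies $\varphi(u) = \varphi(v)$. Their proof, the only one
we know of, cuts both words at the $\mathcal{R}$-descents of $u$ and the
$\mathcal{L}$-descents of $v$. It then edits both words, one factor and one letter
at a time, by inserting, deleting and moving powers of letters. Each kind of edit
has to be shown to preserve all the ranker information, and this takes a long case
distinction.

We start from the same factorization, but we never evaluate a ranker on a modified
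word. At each cut, we join the prefix of $u$ to the suffix of $v$ and put a
\emph{correction word} between them which restores the letter counts modulo $m$.
One pair of rankers shows that this word is absorbed by the prefix or by the
suffix. It follows that the words obtained at consecutive cuts have the same image,
and the first and last of them are $v$ and $u$. This is
Proposition~\ref{prop:hard}. The other parts of the theorem
(Theorem~\ref{thm:main}) get short proofs too. In Section~\ref{sec:normal}, we
recover the normal form and the algorithm of \cite{AKW24}. We use no result of that
paper, and we rely only on the basic theory of Green's relations and pseudowords.

The statements, the congruences, the normal form and the rankers used to separate
normal forms are all due to \cite{AKW24}. Combining the $\mathcal{R}$-descents of
one word with the $\mathcal{L}$-descents of another goes back to Kl\'ima's proof of
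Simon's theorem \cite{Kli11}. The argument closest to ours is that of Kufleitner
and Lauser \cite{KL12} for the join of the $\mathcal{R}$-trivial and the
$\mathcal{L}$-trivial monoids, where factors are exchanged from left to right. What
we add is the correction word, which makes this exchange work in the presence of
Abelian groups.

\section{Preliminaries}

\paragraph*{Words.}
We fix a finite alphabet $\Sigma$ and write $\varepsilon$ for the empty word,
$|w|_a$ for the number of occurrences of $a$ in $w$, and $\alphabet w$ for the set
of letters of $w$. For $m \in \Np = \{1, 2, \dots\}$, we write $u \equiv_m v$ if
$|u|_a \equiv |v|_a \bmod m$ for all $a \in \Sigma$. Adapting a term from
\cite{KKS15}, we call $w$ \emph{$k$-rich} if it is a product of $k$ words each of
which has alphabet $\alphabet w$.

\paragraph*{Rankers.}
The positions of $w$ are $-\infty < 1 < \dots < |w| < +\infty$. An
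\emph{$X$-ranker} is a possibly empty sequence $\rho = X_{a_1} \dots X_{a_r}$ of
instructions. It starts at $-\infty$, and $X_a$ moves to the nearest $a$ strictly
to the right, or to $+\infty$ if there is none. We write $\rho(w)$ for the position
where $\rho$ ends, and say that $\rho$ \emph{fails} on $w$ if $\rho(w) = +\infty$.
It \emph{visits} the positions where its non-empty prefixes end. Dually, a
\emph{$Y$-ranker} $\lambda = Y_{b_1} \dots Y_{b_\ell}$ starts at $+\infty$, moves
to the left, and fails if $\lambda(w) = -\infty$. The letters $\rho$ and $\lambda$
always denote an $X$-ranker and a $Y$-ranker, respectively.

\paragraph*{Green's Relations and $\DAb$.}
We use the following textbook facts about finite monoids \cite{How95}. The
relations $\mathcal{D}$ and $\mathcal{J}$ coincide. In a \emph{regular}
$\mathcal{D}$-class, i.\,e.\ one with an idempotent, every $\mathcal{R}$-class and
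every $\mathcal{L}$-class contains an idempotent. An $\mathcal{H}$-class with an
idempotent is a group. Two $\mathcal{D}$-equivalent idempotents can be written as
$st$ and $ts$.

We need two lemmas on $\DAb$. The first is one half of its known equational
description.

\begin{lemma}\label{lem:equation}
  A finite monoid which satisfies $(xy)^k = (yx)^k$ for all sufficiently large $k$
  is in $\DAb$.
\end{lemma}
\begin{proof}
  For $\mathcal{D}$-equivalent idempotents $st$ and $ts$, we get
  $st = (st)^k = (ts)^k = ts$. So a regular $\mathcal{D}$-class has only one
  idempotent. Hence it is a single $\mathcal{H}$-class and a group. Taking $k$
  congruent to $1$ modulo the order of this group shows that it is Abelian.
\end{proof}

The second is a version of \cite[Lemmas~3 and~4]{KL12} with modular counting;
one-sided forms of it also appear in \cite{AKW24}. Given a homomorphism
$\varphi: \Sigma^* \to M$ and words $p$ and $q$, the letters \emph{absorbed} after
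$p$ and before $q$ are
\[
  A(p) = \{ a \in \Sigma \mid \varphi(pa) \gR \varphi(p) \}
  \quad\text{and}\quad
  B(q) = \{ a \in \Sigma \mid \varphi(aq) \gL \varphi(q) \}.
\]

\begin{lemma}\label{lem:absorb}
  Let $M \in \DAb$ and let $m$ be a common multiple of the orders of the groups in
  $M$.
  \begin{enumerate}[label=\textup{(\alph*)}, noitemsep]
    \item If $w \in A(p)^*$, then $A(pw) = A(p)$. If $w \in B(q)^*$, then
      $B(wq) = B(q)$.
    \item If $w, w' \in A(p)^* B(q)^*$ and $w \equiv_m w'$, then
      $\varphi(pwq) = \varphi(pw'q)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $s = \varphi(p)$. Multiply, in any order, all $t \in M$ with $st = s$, and
  let $e$ be the idempotent power of this product. Then $se = s$, and the
  $\mathcal{D}$-class $G$ of $e$ is an Abelian group with neutral element $e$. Let
  $C = \{ a \in \Sigma \mid e \in M \varphi(a) M \}$.

  For $a \in C$, write $e = x \varphi(a) y$. The element $f = \varphi(a) y e x$ is
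  idempotent, and it lies in $G$ because $x f \varphi(a) y = e$. So $f = e$, and
  $e = ef = e \varphi(a) \cdot yex$ shows $e \varphi(a) \in G$. In particular,
  $e \varphi(a) = e \varphi(a) e$, so that $w \mapsto e \varphi(w)$ is a
  homomorphism $C^* \to G$. For $w \in C^*$, the element
  $\varphi(pw) = s \cdot e \varphi(w)$ is therefore $\mathcal{R}$-equivalent to
  $se = s$ and depends only on the $\equiv_m$-class of $w$.

  Conversely, if $\varphi(pw) \gR s$ for a word $w$, then $s \varphi(w) t = s$ for
  some $t$. Thus $\varphi(w) t$ is a factor of $e$, and $w \in C^*$. So we have
  $\varphi(pw) \gR \varphi(p)$ if and only if $w \in C^*$. Applied to single
  letters, this gives $C = A(p)$. Applied to $w$ and $wa$, it gives the first half
  of~(a). The second half is dual.

  We have also seen that a word over $A(p)$ directly after $p$ may be replaced by
  any $\equiv_m$-equivalent word over $A(p)$. The same holds for words over $B(q)$
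  directly before $q$. For~(b), let $w = w_1 w_2$ with $w_1 \in A(p)^*$ and
  $w_2 \in B(q)^*$. By permuting $w_2$ and then shifting the border, we may assume
  that $w_2$ has no letter from $A(p)$. Do the same for $w' = w_1' w_2'$. Then
  $w_1 \equiv_m w_1'$ and $w_2 \equiv_m w_2'$, and we may replace both factors.
\end{proof}

\section{The Ranker Congruence for $\DAb$}

We begin with the congruence of \cite{AKW24}. Let $m \in \Np$ and
$n \in \mathbb{N}$.

\begin{definition}\label{def:congruence}
  If $\rho(w) \leq \lambda(w)$, the \emph{$\rho$-$\lambda$-split} of $w$ is the
  triple $(w_0, w_1, w_2)$ of the factors strictly to the left of $\rho(w)$,
  strictly between $\rho(w)$ and $\lambda(w)$, and strictly to the right of
  $\lambda(w)$. These are its \emph{left}, \emph{middle} and \emph{right} part.
  The \emph{$\rho$-$\lambda$-profile} of $w$ records
  \begin{itemize}[noitemsep]
    \item whether $\rho(w)$ is smaller than, equal to or greater than $\lambda(w)$,
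      and
    \item in the first two cases, the set $\alphabet w_1$ and, for each
      $a \notin \alphabet w_1$, the residues of $|w_0|_a$ and $|w_2|_a$ modulo $m$.
  \end{itemize}
  We let $u \approx_{m,n} v$ if $u \equiv_m v$ and the two words have the same
  $\rho$-$\lambda$-profile whenever $|\rho| + |\lambda| \leq n$.
\end{definition}

\begin{remark}\label{rmk:fail}
  Suppose $\rho(w) = +\infty$. If $\lambda$ is non-empty, the profile only says
  ``greater''. If $\lambda$ is empty, the split is $(w, \varepsilon, \varepsilon)$
  and the profile amounts to the $\equiv_m$-class of $w$. The case
  $\lambda(w) = -\infty$ is dual.

  In \cite{AKW24}, there are extra instructions $X_{+\infty}$ and $Y_{-\infty}$
  which jump to $+\infty$ and $-\infty$. Equal profiles are required there for all
  prefixes of $\rho X_{+\infty}$ and $\lambda Y_{-\infty}$ with
  $|\rho| + |\lambda| \leq n$. By the above, the pairs with an extra instruction
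  contribute exactly the condition $u \equiv_m v$. So
  Definition~\ref{def:congruence} gives the same relation.
\end{remark}

Note that the class of $w$ tells us which rankers of length at most $n$ fail on
$w$: compare them with the empty ranker of the other type.

\begin{fact}\label{fct:congruence}
  The relation $\approx_{m,n}$ is a congruence of finite index.
\end{fact}
\begin{proof}
  There are finitely many pairs of rankers and finitely many profiles, so the index
  is finite. By symmetry, it suffices to show that, for a letter $c$ and
  $|\rho| + |\lambda| \leq n$, the class of $w$ determines the
  $\rho$-$\lambda$-profile of $cw$.

  First, let $\lambda$ fail on $w$. In $cw$, it ends at position $1$ if
  $\lambda = \lambda' Y_c$ where $\lambda'$ does not fail on $w$, and at $-\infty$
  otherwise. The ranker $\rho$ ends at $-\infty$ if it is empty, at $1$ if
  $\rho = X_c$, and further to the right otherwise. This determines the order. If
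  the split exists, it is $(\varepsilon, \varepsilon, cw)$ or
  $(\varepsilon, \varepsilon, w)$ according to the position of $\lambda$, and we
  know the letter counts of $w$ modulo $m$.

  If $\lambda$ does not fail on $w$, it ends at the same place in $cw$ as in $w$.
  Obtain $\rho'$ from $\rho$ by deleting the first instruction if this is $X_c$.
  Then $\rho$ and $\lambda$ are ordered in $cw$ as $\rho'$ and $\lambda$ are in
  $w$. If $w$ has the $\rho'$-$\lambda$-split $(w_0, w_1, w_2)$, then the
  $\rho$-$\lambda$-split of $cw$ is $(\varepsilon, cw_1, w_2)$ for empty $\rho$, it
  is $(\varepsilon, w_1, w_2)$ for $\rho = X_c$, and it is $(cw_0, w_1, w_2)$
  otherwise. In each case, the $\rho'$-$\lambda$-profile of $w$ determines the
  required profile.
\end{proof}

The easy direction of the theorem holds because short rankers cannot meet inside a
rich word.

\begin{lemma}\label{lem:rich}
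  \leavevmode
  \begin{enumerate}[label=\textup{(\alph*)}, noitemsep]
    \item Consider an occurrence of a non-empty $(n+1)$-rich factor $w$ in some
      word, and let $|\rho| + |\lambda| \leq n$. Suppose that $\rho$ does not end
      to the right of $w$ and $\lambda$ does not end to its left. Then $\rho$ ends
      strictly before $\lambda$, and the middle part contains every letter of $w$.
    \item If $u \equiv_m v$ are $(n+1)$-rich and $\alphabet u = \alphabet v$, then
      $u \approx_{m,n} v$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Write $w = w_1 \dots w_{n+1}$ with $\alphabet w_j = \alphabet w$. An
  instruction for a letter of $w$ cannot jump over an entire $w_j$, and only such
  instructions can land in $w$. So $\rho$ ends to the left of $w_{|\rho|+1}$.
  Dually, $\lambda$ ends to the right of $w_{n+1-|\lambda|}$ and hence of
  $w_{|\rho|+1}$.

  (b) We may assume that the words are non-empty. For the same reason as in~(a), a
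  ranker of length at most $n$ fails on either word exactly if it mentions a letter
  outside $\alphabet u$. If $\rho$ or $\lambda$ fails, the profiles agree by
  Remark~\ref{rmk:fail}. Otherwise, by~(a), $\rho$ ends before $\lambda$ in both
  words, both middle parts have alphabet $\alphabet u$, and all recorded counts are
  zero.
\end{proof}

\begin{proposition}\label{prop:easy}
  Every homomorphic image of $\Sigma^*/{\approx_{m,n}}$ is in $\DAb$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:rich}(b), we have $(xy)^k \approx_{m,n} (yx)^k$ for all words
  $x, y$ and all $k > n$. These equations pass to homomorphic images, so
  Lemma~\ref{lem:equation} applies.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:hard}
  Let $\varphi: \Sigma^* \to M$ be a homomorphism with $M \in \DAb$. Let $m$ be a
  common multiple of the orders of the groups in $M$, and let $n$ be the number of
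  $\mathcal{R}$-classes plus the number of $\mathcal{L}$-classes of $M$. Then
  $u \approx_{m,n} v$ implies $\varphi(u) = \varphi(v)$.
\end{proposition}
\begin{proof}
  \emph{A common factorization.}
  Call a position of $u$ a \emph{descent} if its letter is not in $A(p)$, where $p$
  is the prefix before it. Applying Lemma~\ref{lem:absorb}(a) letter by letter, we
  get:
  \begin{equation}\label{eq:noDescent}
    \text{if $pw$ is a prefix of $u$ with no descent in $w$, then
    $w \in A(p)^*$ and $A(pw) = A(p)$.}
  \end{equation}
  Hence the letter at a descent does not occur between the previous descent (or
  $-\infty$) and this one. So there is an $X$-ranker $\rho$ which visits exactly
  the descents of $u$. Dually, we define the descents of $v$ using suffixes and the
  sets $B(q)$, and obtain a $Y$-ranker $\lambda$ which visits exactly these. Every
  descent goes strictly down in the $\mathcal{R}$-order or the $\mathcal{L}$-order,
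  respectively, so $|\rho| + |\lambda| \leq n$.

  Since $u \approx_{m,n} v$, neither ranker fails on either word, and the positions
  they visit are interleaved in the same way in both. Cutting at these positions
  gives
  \[
    u = x_0 c_1 x_1 \dots c_d x_d
    \quad\text{and}\quad
    v = y_0 c_1 y_1 \dots c_d y_d,
  \]
  where the same prefixes of $\rho$ and $\lambda$ end at the letter $c_i$ in both
  words. Put $c_0 = c_{d+1} = \varepsilon$. Let $p_i$ be the prefix of $u$ before
  $c_i$ and $q_i$ the suffix of $v$ after $c_i$, that is,
  \[
    p_0 = \varepsilon, \quad p_{i+1} = p_i c_i x_i
    \qquad\text{and}\qquad
    q_{d+1} = \varepsilon, \quad q_i = y_i c_{i+1} q_{i+1}.
  \]

  \emph{The correction words.}
  For $0 \leq i \leq d+1$, let $z_i$ be a shortest word with
  \[
    p_i z_i c_i q_i \equiv_m u \equiv_m v.
  \]
  Then $z_0 = z_{d+1} = \varepsilon$, as $q_0 = v$ and $p_{d+1} = u$. A letter is
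  absent from $z_i$ if its counts in $u$ and $v$ agree modulo $m$ to the left of
  $c_i$, and also if they agree to the right of $c_i$. We claim that, for every $i$,
  \begin{equation}\label{eq:claim}
    z_i = \varepsilon
    \quad\text{or}\quad z_i c_i \in A(p_i)^*
    \quad\text{or}\quad c_i z_i \in B(q_i)^*.
  \end{equation}
  Let $1 \leq i \leq d$. If both rankers visit $c_i$, the corresponding split has
  an empty middle part. Then all counts agree and $z_i = \varepsilon$. Next,
  suppose that only $\lambda$ visits $c_i$, say with its prefix $\lambda'$. Let
  $\rho'$ be the longest prefix of $\rho$ which ends to the left of $c_i$, and let
  $w$ be the middle part of the $\rho'$-$\lambda'$-split of $u$. There is no
  descent of $u$ in $w c_i$, so $w c_i \in A(p_i)^*$ by \eqref{eq:noDescent}. Since
  the $\rho'$-$\lambda'$-profiles of $u$ and $v$ agree, a letter absent from $w$ is
  absent from $z_i$. Thus $z_i c_i \in A(p_i)^*$. If only $\rho$ visits $c_i$, the
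  dual argument in $v$ gives $c_i z_i \in B(q_i)^*$.

  \emph{From $v$ to $u$.}
  By \eqref{eq:claim} and Lemma~\ref{lem:absorb}(b), we may define
  \[
    h_i = \varphi(p_i \, z_i c_i \, q_i) = \varphi(p_i \, c_i z_i \, q_i).
  \]
  As $h_0 = \varphi(v)$ and $h_{d+1} = \varphi(u)$, it remains to show
  $h_i = h_{i+1}$ for $0 \leq i \leq d$. With $p = p_i c_i$ and
  $q = c_{i+1} q_{i+1}$, we have
  \[
    h_i = \varphi(p \, z_i y_i \, q)
    \quad\text{and}\quad
    h_{i+1} = \varphi(p \, x_i z_{i+1} \, q).
  \]
  Both words are $\equiv_m$-equivalent to $u$, so $z_i y_i \equiv_m x_i z_{i+1}$.
  By \eqref{eq:noDescent} and its dual, we have $x_i \in A(p)^*$ and
  $y_i \in B(q)^*$ as well as $A(p_{i+1}) = A(p)$ and $B(q_i) = B(q)$. Now
  \eqref{eq:claim} and Lemma~\ref{lem:absorb}(a) give
  \[
    z_i \in A(p_i c_i)^* \cup B(q_i)^*
    \quad\text{and}\quad
    z_{i+1} \in A(p_{i+1})^* \cup B(c_{i+1} q_{i+1})^*,
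  \]
  and both unions are equal to $A(p)^* \cup B(q)^*$. So $z_i y_i$ and
  $x_i z_{i+1}$ lie in $A(p)^* B(q)^*$, and Lemma~\ref{lem:absorb}(b) yields
  $h_i = h_{i+1}$.
\end{proof}

Together, the two propositions are the main theorem of \cite{AKW24}.

\begin{theorem}\label{thm:main}
  A monoid $M$ generated by $\Sigma$ belongs to $\DAb$ if and only if it is a
  homomorphic image of $\Sigma^*/{\approx_{m,n}}$ for some $m, n \in \Np$.
\end{theorem}
\begin{proof}
  If $M \in \DAb$, a surjective homomorphism $\Sigma^* \to M$ factors through
  $\Sigma^*/{\approx_{m,n}}$ by Proposition~\ref{prop:hard}. The converse is
  Proposition~\ref{prop:easy}.
\end{proof}

\paragraph*{Semigroups.}
Let $\DAb_S$ be the class of finite semigroups defined by the same condition as
$\DAb$. If $S^1$ denotes $S$ with a new neutral element, then $S \in \DAb_S$ is
equivalent to $S^1 \in \DAb$.

\begin{corollary}
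  A semigroup $S$ generated by $\Sigma$ belongs to $\DAb_S$ if and only if it is a
  homomorphic image of $\Sigma^+/{\approx_{m,n}}$ for some $m, n \in \Np$.
\end{corollary}
\begin{proof}
  For $S \in \DAb_S$, apply Proposition~\ref{prop:hard} to $\Sigma^* \to S^1$ and
  restrict to $\Sigma^+$. Conversely, an image $S$ of $\Sigma^+/{\approx_{m,n}}$ is
  finite and satisfies $(xy)^k = (yx)^k$ for $k > n$. So does $S^1$, and
  Lemma~\ref{lem:equation} applies.
\end{proof}

\section{The Normal Form for Pseudowords over $\DAb$}\label{sec:normal}

The proof of the main theorem is complete. We now derive the remaining results of
\cite{AKW24} from it.

\subsection{Blocks and Normal Forms}

\paragraph*{Pseudowords.}
The free profinite monoid $\freeProf$ is a compact metric monoid in which
$\Sigma^*$ is dense, and its elements are the \emph{pseudowords} (see
\cite{Alm94}). Every homomorphism from $\Sigma^*$ to a finite monoid extends
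continuously to $\freeProf$. We write $\alpha \doteq \beta$ if
$\DAb \models \alpha = \beta$, i.\,e.\ if all such homomorphisms to monoids in
$\DAb$ agree on $\alpha$ and $\beta$. The map $\alphabet$ extends to pseudowords,
and the letter counts extend to a continuous homomorphism
$\pi: \freeProf \to \Zhat^\Sigma$, where $\Zhat$ is the ring of profinite integers.
For $z \in \Zhat$, we let $\alpha^{\omega+z} = \lim \alpha^{n_k}$, where the
natural numbers $n_k$ tend to infinity and converge to $z$ in $\Zhat$. The
exponents $\omega + z$ are exactly the infinite profinite natural numbers, and
$\pi(\alpha^{\omega+z}) = z \pi(\alpha)$.

\begin{definition}
  For a non-empty set $A = \{ a_1 < \dots < a_\ell \}$ of letters (in a fixed order
  of $\Sigma$) and $\mu \in \Zhat^\Sigma$ vanishing outside $A$, the pseudoword
  \[
    [A, \mu] = (a_1 \dots a_\ell)^\omega \,
    a_1^{\omega + \mu_{a_1}} \dots a_\ell^{\omega + \mu_{a_\ell}}
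  \]
  is an \emph{infinite block}. A \emph{block} is a letter or an infinite block. A
  finite product of blocks is in \emph{normal form} if
  \begin{enumerate}[label=(N\arabic*), noitemsep, leftmargin=1.5cm]
    \item\label{n1} no neighbor of an infinite block $[A, \mu]$ has its alphabet
      contained in $A$, and
    \item\label{n2} whenever $[A, \mu]$ is directly followed by $[B, \nu]$, the
      vector $\nu$ vanishes on $A \cap B$.
  \end{enumerate}
\end{definition}

Call a pseudoword \emph{rich} if it is the limit of a sequence of finite words
which is eventually $k$-rich for every $k$. Every power $\beta^{\omega+z}$ is rich.
A rich pseudoword $\alpha$ stays rich when it is multiplied on either side by a
pseudoword over $\alphabet \alpha$. In particular, $[A, \mu]$ is rich. It has
alphabet $A$, and $\pi([A, \mu]) = \mu$.

\begin{lemma}\label{lem:richBlock}
  If $\alpha \neq \varepsilon$ is rich, then
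  $\alpha \doteq [\alphabet \alpha, \pi(\alpha)]$.
\end{lemma}
\begin{proof}
  Given $\varphi: \Sigma^* \to M$ with $M \in \DAb$, take $m$ and $n$ from
  Proposition~\ref{prop:hard}. Both sides are rich. So we can approximate each by
  an $(n+1)$-rich word with the same image under $\varphi$, the same alphabet and
  the same letter counts modulo $m$. These two words are
  $\approx_{m,n}$-equivalent by Lemma~\ref{lem:rich}(b), so their images agree.
\end{proof}

\subsection{The Normal Form Exists}

The lemma gives the first of the following rules. The second, in which $\nu'$ is
the restriction of $\nu$ to $A \cap B$, follows by applying the first one twice
with $\gamma = \prod_{a \in A \cap B} a^{\omega + \nu_a}$.
\begin{align}
  \gamma \, [A, \mu] &\doteq [A, \mu + \pi(\gamma)] \doteq [A, \mu] \, \gamma
    \qquad \text{if } \alphabet \gamma \subseteq A, \label{eq:merge} \\
  [A, \mu] \, [B, \nu] &\doteq [A, \mu + \nu'] \, [B, \nu - \nu']. \label{eq:shift}
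\end{align}

\begin{proposition}\label{prop:exists}
  Every pseudoword is $\doteq$-equivalent to a product of blocks in normal form.
\end{proposition}
\begin{proof}
  Any product of blocks can be brought into normal form. As long as \ref{n1} fails,
  use \eqref{eq:merge} to reduce the number of blocks. Then apply \eqref{eq:shift}
  to adjacent infinite blocks from right to left to obtain \ref{n2}.

  By Lemma~\ref{lem:richBlock}, it remains to write $\alpha$ as a product of
  letters and rich pseudowords. This is the usual kind of factorization (compare
  \cite[Theorem~8.1.11]{Alm94}), and we obtain it by induction on
  $A = \alphabet \alpha$. Let $A \neq \emptyset$ and $\alpha = \lim u_k$ with
  $\alphabet u_k = A$. By repeatedly cutting off the shortest prefix with alphabet
  $A$, write $u_k = w_1 b_1 \dots w_r b_r w_{r+1}$ with letters $b_j$, where
  $\alphabet (w_j b_j) = A$ and every $w_j$ misses a letter of $A$. Then $u_k$ is
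  $r$-rich. If $r$ is unbounded as $k$ varies, then $\alpha$ is rich. Otherwise, by
  compactness, there is a subsequence on which $r$, the $b_j$ and the sets
  $\alphabet w_j$ are constant and the $w_j$ converge. Then $\alpha$ is a product
  of letters and of pseudowords with smaller alphabets.
\end{proof}

\subsection{The Normal Form is Unique}

\begin{proposition}\label{prop:unique}
  If $\alpha_1 \dots \alpha_K \doteq \beta_1 \dots \beta_L$ are products of blocks
  in normal form, then $K = L$ and $\alpha_i = \beta_i$ for all $i$.
\end{proposition}
\begin{proof}
  Assume $K \geq L$, let $n = K + 2$ and fix any $m \in \Np$. Approximate each
  infinite block by an $(n+1)$-rich word with the same alphabet, the same letter
  counts modulo $m$ and the same image in $\Sigma^*/{\approx_{m,n}}$, and keep the
  letters. As this monoid is in $\DAb$, we obtain words
  $u = u_1 \dots u_K \approx_{m,n} v_1 \dots v_L = v$. Lemma~\ref{lem:rich}(a)
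  shows:
  \begin{itemize}
    \item[($\ast$)] Let $\rho$ and $\lambda$, of total length at most $n$, end in
      the same factor $u_i$ or $v_i$. If its block is a letter, they end at the
      same position. Otherwise, $\rho$ ends strictly before $\lambda$, and the
      middle part has exactly the alphabet of the block.
  \end{itemize}

  Let $A_i = \alphabet \alpha_i$. By \ref{n1}, we can choose $c_i, d_i \in A_i$
  such that $c_i \notin A_{i-1}$ if $\alpha_{i-1}$ is an infinite block and
  $d_i \notin A_{i+1}$ if $\alpha_{i+1}$ is one. By induction, the rankers
  $\rho_i = X_{c_1} \dots X_{c_i}$ and $\lambda_i = Y_{d_K} \dots Y_{d_i}$ both end
  in the factor $u_i$ of $u$. So, for $w = u$, we have
  \[
    -\infty < \rho_1(w) \leq \lambda_1(w) < \rho_2(w) \leq \dots <
    \rho_K(w) \leq \lambda_K(w) < +\infty.
  \]
  Neighbors in this chain have total length at most $n$, so it also holds for
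  $w = v$. By ($\ast$), $\lambda_i$ and $\rho_{i+1}$ end in different factors of
  $v$. As $L \leq K$, this forces $L = K$, and both $\rho_i$ and $\lambda_i$ end in
  $v_i$. Comparing $\rho_i$-$\lambda_i$-profiles and using ($\ast$) again, we see
  that $\alpha_i$ and $\beta_i$ are either both the letter $c_i$ or both infinite
  blocks with alphabet $A_i$.

  Finally, fix a letter $a$. If $a \notin A_j$, the $\rho_j$-$\lambda_j$-profiles
  give $|u_1 \dots u_j|_a \equiv |v_1 \dots v_j|_a \bmod m$. We also have
  $|u|_a \equiv |v|_a \bmod m$. Taking differences, the counts of $a$ in $u$ and
  $v$ agree modulo $m$ on each maximal run of consecutive blocks containing $a$. If
  such a run contains an infinite block, then all its blocks are infinite by
  \ref{n1}, and all but the first have $a$-coordinate zero by \ref{n2}. Hence
  $\pi(\alpha_i)$ and $\pi(\beta_i)$ agree modulo $m$ for all $i$. Since $m$ was
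  arbitrary, they are equal.
\end{proof}

Combining the last two propositions, we obtain the normal form theorem.

\begin{theorem}\label{thm:normal}
  Over $\DAb$, every pseudoword is equal to exactly one product of blocks in normal
  form.
\end{theorem}

The same holds for non-empty pseudowords over $\DAb_S$, since passing from $S$ to
$S^1$ shows that $\DAb_S$ and $\DAb$ satisfy the same equations between them.

\subsection{Computing the Normal Form of \texorpdfstring{$(\omega-1)$}{(omega-1)}-Terms}

An \emph{$(\omega-1)$-term} is built from letters by products and
$(\omega-1)$-powers.

\begin{theorem}
  The normal form of an $(\omega-1)$-term is computable. In particular, it is
  decidable whether $\DAb \models \alpha = \beta$ holds for given
  $(\omega-1)$-terms $\alpha$ and $\beta$.
\end{theorem}
\begin{proof}
  For a term $\gamma$, the vector $\pi(\gamma)$ lies in $\mathbb{Z}^\Sigma$. It can
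  be computed recursively, since $\pi$ is additive and
  $\pi(\gamma^{\omega-1}) = -\pi(\gamma)$. Every term is a product of letters and
  powers $\gamma^{\omega-1}$, and Lemma~\ref{lem:richBlock} gives
  $\gamma^{\omega-1} \doteq [\alphabet \gamma, -\pi(\gamma)]$. Rules
  \eqref{eq:merge} and \eqref{eq:shift} now produce the normal form as in
  Proposition~\ref{prop:exists}, using only integer arithmetic. By
  Proposition~\ref{prop:unique}, two terms are equal over $\DAb$ exactly if the
  resulting sequences of blocks coincide.
\end{proof}

\end{document}
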